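\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\MD}{\overline{\operatorname{MD}}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\begin{document}

\title[An expanding metric for Feigenbaum Julia sets]
{An expanding metric for Feigenbaum Julia sets\\ of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila and Lyubich that Feigenbaum quadratic
polynomials can have Julia sets of Hausdorff dimension arbitrarily close to~$1$.
For the period $p$ combinatorics closest to the Chebyshev one, we bound the upper Minkowski
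dimension by $1+C/p$. The tool is an explicit conformal metric, summed over all
renormalization levels, which an induced map expands by a factor of almost~$2$.
\end{abstract}

\maketitle

\section{Introduction}

A Feigenbaum polynomial is an infinitely renormalizable quadratic polynomial with bounded
combinatorics and {\it a priori} bounds. Its Julia set looks denser and denser as one zooms
in on the critical point, and it was natural to ask whether the Hausdorff dimension is
always~$2$ (see \cite{Mc}). Avila and Lyubich showed that it can be smaller than $2$
\cite{AL2}, and even arbitrarily close to $1$ \cite{AL1}. We reprove the latter result, for
the same polynomials, with a rate of convergence and for the upper Minkowski dimension $\MD$.

\begin{thm}\label{main}
Let $P_p\colon z\mapsto z^2+c_p$, $c_p\in\R$, be infinitely renormalizable with the stationary
period $p$ combinatorics closest to the Chebyshev one {\rm(}see \S\ref{defs}{\rm)}.
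Then $c_p\to-2$ as $p\to\infty$. For all large $p$, the polynomial $P_p$ is Feigenbaum and
$$
1\le \HD(J(P_p))\le \MD(J(P_p))\le 1+\frac Cp,
$$
where $C$ is an absolute constant.
\end{thm}

The Minkowski dimension of the filled Julia set $K(P_p)$ is governed by the area of its small
neighborhoods. We estimate separately the parts of a neighborhood that lie off and on
$K(P_p)$.

\begin{thm}\label{outside}
There is an absolute constant $C>0$ such that for large $p$ and $\de=1+C/p$,
$$
\int_{\{|z|<3\}\sm K(P_p)} \dist(z,K(P_p))^{\de-2}\,dA(z)<\infty .
$$
\end{thm}

\begin{thm}\label{inside}
The set $K(P_p)$ has zero area once $p$ is large enough.
\end{thm}

Both statements come from one pointwise inequality. We cut a disk around $0$ into round
annuli, one for each renormalization level, and apply the $k$-th pre-renormalization on the
$k$-th annulus. Up to scale, every branch of the resulting map is close to the Chebyshev
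polynomial. So it has degree $2$, and it expands a suitable metric by a factor $\mu$ close
to~$2$. We make these metrics fit together across the levels. A change of variables then
bounds the dimension by $\log2/\log\mu$.

\medskip
{\it Remarks.} (1) The proof in \cite{AL1} works with the renormalization fixed point and the
real {\it a priori} bounds. It decomposes orbits to get a quadratic recursion for the
Poincar\'e series, proves zero area by a second recursion and a density point argument, and
concludes by straightening and by the comparison of dimension with critical exponent
\cite{B,AL2}. None of these steps is needed here. Apart from the classical existence of the
parameters $c_p$, our only tools are the Koebe theorems and change of variables.

\smallskip
(2) Several ideas are borrowed. From \cite{AL1} come the choice of combinatorics and the
insight that the expansion rate $2$ survives close passages to the critical point;
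Lemma~\ref{bounds} is a variant of Lemma~4.1 there, with a direct proof. Our metric is a
modification of the classical orbifold metric of the Chebyshev map. Using all
renormalizations as one dynamical system is the idea of McMullen's towers \cite{Mc}. The
passage from Theorems \ref{outside} and~\ref{inside} to the Minkowski dimension is an integral
form of Bishop's argument \cite{B}. What we add is the summed metric and the inequality of
Lemma~\ref{key}.

\smallskip
(3) Dobbs, Graczyk and Mihalache \cite{DGM1,DGM2} proved that the dimension exceeds $1$ by at
least a multiple of $\sqrt{c+2}$ for all real $c>-2$ near $-2$. Their upper bounds concern
Collet--Eckmann and Misiurewicz parameters, and so do not apply to $c_p$. We do not claim that
the rate $1/p$ is sharp. For other combinatorics, a Feigenbaum Julia set may have positive
area \cite{AL3}.

\section{Basic notions}

\subsection{Notation}

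We write $\D_r(z)$ for the open disk of radius $r$ around $z$, $\D_r=\D_r(0)$, and $dA$ for
the area element. The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to positive
absolute constants, which may change from line to line. The period $p$ is always assumed to
exceed a large absolute constant. The Chebyshev polynomial is taken in the form
$T(x)=2x^2-1$.

The {\it Koebe theorems} (see \cite[\S1.3]{P}) will be used as follows. If $h$ is univalent on
$\D_r$, then $h(\D_r)$ contains the disk of radius $r|h'(0)|/4$ around $h(0)$, and
$$
|h'(u)|\asymp|h'(0)|,\qquad h'(u)=h'(0)\bigl(1+O(|u|/r)\bigr)\qquad\text{for } |u|\le 0.9\,r .
$$

If the $r$-neighborhood of a compact set $X\subset\C$ has area at most a constant times
$r^{2-\de}$ for all small $r$, then $\HD(X)\le\MD(X)\le\de$.

\subsection{Real renormalization}\label{defs}

Call a real even polynomial $g$ {\it normalized} if it is increasing on $[0,1]$, $g(0)\ge-1$
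and $g(1)=1$. Such a map has {\it type} $p\ge3$ if there is a real scaling factor $\la$,
$0<|\la|<1$, such that the renormalization $Rg(x)=\la^{-1}g^p(\la x)$ is normalized and
\begin{equation}\label{type}
g(x)<0,\qquad g^j(x)>0\quad(2\le j\le p-1)\qquad\text{for all } x\in[-|\la|,|\la|].
\end{equation}
Up to the change of variable $x\mapsto-x$, this is the combinatorics closest to the Chebyshev
one in the sense of \cite{AL1}.

Let $P(z)=z^2+c$ with $c\in[-2,0]$, and let $\beta_0\in[1,2]$ be its larger fixed point. Then
$$g_0(x)=\beta_0^{-1}P(\beta_0x)=\beta_0x^2+1-\beta_0$$
is normalized. The real quadratic family realizes every sequence of unimodal renormalization
types (\cite{MT}, \cite[Ch.~II, \S\S4--5]{MS}). In particular, {\it for every $p\ge3$ there is
$c=c_p$ such that $g_k=R^kg_0$ is defined and has type $p$ for all $k\ge0$.}

Fix any such parameter and write $P=P_p$, $K=K(P)$. Recall that
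$[-\beta_0,\beta_0]\subset K\subset\overline{\D}_2$. Let $\la_{k+1}$ be the scaling factor of
$g_k$ and let $\beta_k=\beta_0\la_1\cdots\la_k$. Then
$$
g_k(x)=\beta_k^{-1}P^{p^k}(\beta_kx)=h_k(x^2)
$$
for a real polynomial $h_k$. Finally, put
$$
\tau=(3/4)^p,\qquad b_k=|\beta_k|,\qquad \ell_0=\tau,\qquad \ell_k=|\la_k|\quad(k\ge1).
$$

\section{Linear area estimate}

Suppose that a punctured disk $D\sm\{0\}$ is partitioned into Borel sets $A_k$, $k\ge0$.
Let $F\colon D\sm\{0\}\to\C$ be a map whose restriction to each $A_k$ is given by a polynomial
and is at most two-to-one. Let $\rho_k\colon\C\to[0,\infty]$ be Borel functions, and set
$$
\Phi_\de=\sum_{k\ge0}\rho_k^\de,\qquad 1\le\de\le2 .
$$

\begin{lemma}\label{linear}
Assume that for some $\mu>0$ and all $k\ge0$,
\begin{equation}\label{expansion}
\rho_k(F(z))\,|F'(z)|\ \ge\ \mu\sum_{j\ge0}\rho_j(z)\qquad\text{for a.e. } z\in A_k .
\end{equation}
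Then every Borel function $\varphi\ge0$ satisfies
$$
\int_D(\varphi\circ F)\,|F'|^{2-\de}\,\Phi_\de\,dA\ \le\ 2\mu^{-\de}\int_\C\varphi\,\Phi_\de\,dA .
$$
\end{lemma}

\begin{proof}
Since $\de\ge1$, we have
$\Phi_\de\le(\sum_j\rho_j)^\de\le\mu^{-\de}(\rho_k\circ F)^\de|F'|^\de$ a.e.\ on $A_k$.
Hence $A_k$ contributes to the left-hand side at most
$$
\mu^{-\de}\int_{A_k}\bigl((\varphi\rho_k^\de)\circ F\bigr)\,|F'|^2\,dA
\le2\mu^{-\de}\int_\C\varphi\rho_k^\de\,dA .
$$
Now sum over $k$.
\end{proof}

\section{Renormalization near the Chebyshev map}

We now construct $F$ and $\rho_k$ satisfying (\ref{expansion}) with $\mu$ close to $2$.

\subsection{Geometry of the renormalizations}

\begin{lemma}\label{bounds}
There is an absolute constant $\kappa>0$ such that for large $p$ and all $k\ge0$:
\begin{enumerate}
\item $\ell_k\le C\tau$;
\item $0\le1+g_k(0)\le C\ell_{k+1}$;
\item $h_k$ is univalent on $\D_{2\kappa/\ell_k}$.
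\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large absolute constant $r$. We assume that $h_k$ is univalent on $\D_r$, and deduce (2)
for $k$ and (1), (3) for $k+1$, with constants independent of $k$ and $p$. For large $p$ this
makes $h_{k+1}$ univalent on $\D_r$. Since $h_0$ is affine, the lemma will follow by induction.
Write $g=g_k$, $h=h_k$, $\la=\la_{k+1}$.

Let $\sigma=h(1)-h(0)=1-g(0)\in(1,2]$. By Koebe, the inverse $h^{-1}$ of $h|\D_r$ is defined on
$\D_{r/5}$, and
$$
h'=\sigma+O(1/r)\ \text{ on }\D_2,\qquad (h^{-1})'=\sigma^{-1}+O(1/r)\ \text{ on }\D_3 .
$$
As $g^2(0)>0$, we have $\sigma-1<h((\sigma-1)^2)-h(0)=(\sigma+O(1/r))(\sigma-1)^2$, which
forces $\sigma>1.6$. On the disk $\Delta=\D_{5/4}(1)$ we have
$h^{-1}(w)=1+(w-1)/\sigma+O(1/r)\ne0$. So $g$ has an inverse branch $G=\sqrt{h^{-1}}$ on
$\Delta$ with $G(1)=1$, and
$$
|G'|\le\frac1{2\sqrt{\sigma(\sigma-5/4)}}+O(1/r)<\frac34 .
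$$
Thus $G$ maps $\Delta$ univalently into itself. Also $G(g(x))=|x|$ whenever $x\in[-1,1]$ and
$g(x)\in\Delta$.

By (\ref{type}), $G^{p-2}(g^{p-1}(x))=-g(x)$ for $x\in[-|\la|,|\la|]$. Therefore
$$
\la^2\asymp g(\la)-g(0)\le1+g(\la)\le(3/4)^{p-2}.
$$
In particular $|\la|<1/8$, so $g^p(x)\in\Delta$ for these $x$, and we can apply $G$ once more.
With $\psi=G^{p-1}$ we get
\begin{equation}\label{psi}
\psi(\la\,Rg(y))=-g(\la y),\qquad y\in[-1,1].
\end{equation}
Let $d=|\psi'(0)|\le(3/4)^{p-1}$. The map $\psi$ is real and univalent on $\Delta$, so
$|\psi'|\asymp d$ on $[-1/8,1]$. Use (\ref{psi}) at $y=0$ and $y=1$, and recall that
$-1\le Rg(0)<0$:
$$
1+g(0)=\psi(1)-\psi(\la Rg(0))\asymp d,\qquad
\la^2\asymp g(\la)-g(0)=\psi(\la Rg(0))-\psi(\la)\asymp d\,|\la| .
$$
Hence $1+g(0)\asymp d\asymp|\la|$, which gives (1) and (2).

The function $H(w)=\la^{-2}h^{-1}(-\psi(\la w))$ is univalent on $\D_{1/(4|\la|)}$, and
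$|H'(0)|\asymp d/|\la|\asymp1$. By (\ref{psi}), $H(Rg(y))=y^2$ on $[-1,1]$. So $H$ is an
inverse branch of $h_{k+1}$, and $H(0)\in(0,1)$ because $Rg$ vanishes somewhere in $(0,1)$. By
Koebe, the image of $H$ contains $\D_{2\kappa/|\la|}$ for an absolute $\kappa>0$. This
gives~(3).
\end{proof}

In particular, $g_k$ is a double branched covering of the disk $\{|x|^2<\kappa/\ell_k\}$ over a
domain containing a disk around $0$ of radius $\asymp1/\ell_k$. It is therefore quadratic-like,
with modulus at least $p/C$. So $P$ has {\it a priori} bounds and is a Feigenbaum polynomial.

\subsection{The induced map and the metric}

The radii $s_k=b_k\sqrt{\kappa/\ell_k}$ decrease to $0$, and $s_0>3$. Define
$$
D=\D_{s_0},\qquad A_k=\{s_{k+1}\le|z|<s_k\},\qquad F=P^{p^k}\ \text{ on }A_k .
$$
In the coordinate $x=z/\beta_k$, the map $F|A_k$ becomes $g_k$, and $A_k$ becomes the annulus
\begin{equation}\label{annulus}
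\kappa\ell_{k+1}\le|x|^2<\kappa/\ell_k .
\end{equation}
By Lemma~\ref{bounds}(3), $F$ is at most two-to-one on $A_k$. By Koebe, $|F|\le Cb_k/\ell_k$
there. Since $b_k/\ell_k=b_{k-1}$ for $k\ge1$, the map $F$ is bounded.

The polynomial $T$ multiplies the metric $|x^2-1|^{-1/2}|dx|$ by exactly $2$. We modify this
metric so as to gain extra expansion near $0$ and $\infty$, where neighboring levels interact.
Let $0<\eta\le1/4$, to be chosen below, and let $a=1/2-\eta$. {\it The constants $C$ will not
depend on $\eta$.} With $m(t)=\max(t,1/t)$, put
$$
\rho(x)=t^{-1/2}m(t)^\eta=\max(t^{-a},t^{a-1}),\qquad\text{where } t=|x^2-1| .
$$

\begin{lemma}\label{model}
Let $x\ne0,\pm1$ and $q=m(|x|^2)$. Then $\rho(T(x))\,|T'(x)|\ge2\,(q/16)^\eta\rho(x)$.
\end{lemma}

\begin{proof}
Let $u=|x|^2$. We have $|T(x)^2-1|=4ut$ and $|T'(x)|=4\sqrt u$, so the claim amounts to
$m(4ut)\ge q\,m(t)/16$. If $u\ge2$, then $t\ge1$ and $m(4ut)=4q\,m(t)$. If $u\le1/2$, then
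$1/2\le t\le3/2$, so $m(t)\le2$ and $m(4ut)\ge q/6$. In the remaining case $q\le2$ and
$m(4ut)\ge m(t)/8$.
\end{proof}

On level $k$ we use the density
$$
\rho_k(z)=b_k^{-a}\rho(z/\beta_k).
$$
The factor $b_k^{-a}$ makes $\rho_k$ and $\rho_{k+1}$ comparable on the circle between $A_k$
and $A_{k+1}$.

These densities are summable in the following sense. The function $\rho^\de$, $1\le\de\le2$,
has singularities of order $(1-a)\de\le3/2$ at $\pm1$, and decays like $|x|^{-2a\de}$ at
infinity, where $2a\de<2$. Hence, for fixed $r\ge2$,
$$
\int_{\D_r}\rho_k^\de\,dA=b_k^{2-a\de}\int_{\D_{r/b_k}}\rho^\de\,dA\le\mathrm{const}\cdot b_k^{a\de},
$$
with a constant independent of $k$. As the $b_k$ decay geometrically,
\begin{equation}\label{integrable}
\Phi_\de\ \text{ is integrable on bounded sets.}
\end{equation}

\subsection{Expansion of the metric}

\begin{lemma}\label{key}
For large $p$, one can choose $\eta$ so that {\rm(\ref{expansion})} holds with $\mu=2-C/p$.
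\end{lemma}

\begin{proof}
Let $z\in A_k$ with $x=z/\beta_k\ne\pm1$. Write $g=g_k$, $h=h_k$, $q=m(|x|^2)$. All errors will
be measured by
$$
\epsilon=\ell_k(1+|x|^2)+\ell_{k+1}(1+|x|^{-2}).
$$
By (\ref{annulus}) and Lemma~\ref{bounds}(1), we have $\epsilon\le C$ and
$\epsilon\le C\tau q$.

\smallskip
{\it Comparison of $g$ with $T$.} By Lemma~\ref{bounds}(2), $h(1)-h(0)=2+O(\ell_{k+1})$.
Lemma~\ref{bounds}(3) and Koebe then give
$$
|h'(u)|\asymp1,\qquad h'(u)=2+O(\epsilon)\qquad\text{for }|u|\le\max(1,|x|^2).
$$
Consequently,
\begin{align*}
|g'(x)|&=2|x|\,|h'(x^2)|\ge|T'(x)|/(1+C\epsilon),\\
|g(x)-1|&=|h(x^2)-h(1)|\le(1+C\epsilon)\,|T(x)-1|,\\
|g(x)+1|&\le|h(x^2)-h(0)|+C\ell_{k+1}\le(1+C\epsilon)\,|T(x)+1|,
\end{align*}
where the last step uses $\ell_{k+1}\le\epsilon|x|^2$. Since $\rho$ is the maximum of two powers
of $t$ with exponents in $(-1,0)$, it follows that $\rho(g(x))\ge\rho(T(x))/(1+C\epsilon)$. By
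Lemma~\ref{model},
\begin{equation}\label{own}
\rho_k(F(z))\,|F'(z)|=b_k^{-a}\rho(g(x))\,|g'(x)|\ge\frac{2\,(q/16)^\eta}{1+C\epsilon}\,\rho_k(z).
\end{equation}

\smallskip
{\it The other levels.} For $j<k$ we have $|z/\beta_j|^2\le\kappa\ell_k\le1/2$, so
$\rho_j(z)\le Cb_j^{-a}$. For $j>k$ we have $|z/\beta_j|^2\ge\kappa/\ell_{k+1}\ge2$, so
$\rho_j(z)\le Cb_j^{a}|z|^{-2a}$. Since $b_{j+1}\le b_j/2$ and $a\ge1/4$, the two geometric
series sum to
$$
\sum_{j\ne k}\rho_j(z)\le Cb_k^{-a}\bigl(\ell_k^a+(\ell_{k+1}|x|^{-2})^a\bigr).
$$
On the other hand, $\rho_k(z)\ge b_k^{-a}(1+|x|^2)^{-a}$. Thus
\begin{equation}\label{others}
\sum_{j\ge0}\rho_j(z)\le(1+C\epsilon^a)\,\rho_k(z).
\end{equation}

\smallskip
{\it Choice of $\eta$.} As $\epsilon$ is bounded, (\ref{own}) and (\ref{others}) yield
$$
\frac{\rho_k(F(z))\,|F'(z)|}{\sum_j\rho_j(z)}\ \ge\ \frac{2\,(q/16)^\eta}{1+C\epsilon^{1/4}} .
$$
Take $\eta=M/p$. If $q\ge\tau^{-1/2}$, the right-hand side is at least
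$\tau^{-\eta/2}/C=(4/3)^{M/2}/C$. We fix the absolute constant $M$ so that this exceeds $2$;
note that $\eta\le1/4$ for large $p$. If $1\le q<\tau^{-1/2}$, then $\epsilon\le C\tau^{1/2}$,
and the right-hand side is at least
$$
\frac{2\cdot16^{-M/p}}{1+C\tau^{1/8}}\ge2-\frac Cp . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{outside}]
Take $\eta$ and $\mu$ from Lemma~\ref{key}. If $\de=1+C/p$ with $C$ large enough, then
$\theta=2\mu^{-\de}<1$. Choose $r>s_0$ so that $F$ takes values in $\D_r$, and set
$$
E_0=\D_r\sm D,\qquad E_{n+1}=F^{-1}(E_n),\qquad \varphi_n=|(F^n)'|^{2-\de}\,1_{E_n}.
$$
Then $\varphi_{n+1}$ equals $(\varphi_n\circ F)|F'|^{2-\de}$ on $D\sm\{0\}$ and vanishes
elsewhere. By Lemma~\ref{linear},
$$
\int\varphi_n\Phi_\de\,dA\le\theta^n\int_{E_0}\Phi_\de\,dA ,
$$
and the last integral is finite by (\ref{integrable}). Since $\Phi_\de\ge\rho_0^\de$ is bounded
away from zero on $D$, we obtain $\sum_{n\ge1}\int\varphi_n\,dA<\infty$.

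Let $z\in D\sm K$. Its $F$-orbit is a subsequence of its $P$-orbit, which avoids $0\in K$ and
tends to infinity. So $z\in E_n$ for some $n\ge1$. Write $w=F^n(z)=P^N(z)$. As $|w|>3$, the disk
$\D_1(w)$ misses $K$, and hence contains no critical values of $P^N$. The branch of $P^{-N}$
taking $w$ to $z$ is therefore univalent on this disk, and its image misses $K$. By Koebe,
$\dist(z,K)\ge1/(4|(F^n)'(z)|)$. Thus $\dist(\cdot,K)^{\de-2}\le4\sum_{n\ge1}\varphi_n$ on
$D\sm K$, and the theorem follows.
\end{proof}

\section{Area of the Julia set}

\begin{proof}[Proof of Theorem \ref{inside}]
Apply Lemma~\ref{linear} with $\de=2$ and $\varphi=1_K$. Since $K\subset D$ and $F$ maps
$K\sm\{0\}$ into $K$,
$$
\int_K\Phi_2\,dA\le2\mu^{-2}\int_K\Phi_2\,dA .
$$
The integral is finite by (\ref{integrable}), and $2\mu^{-2}<1$ by Lemma~\ref{key}. So the
integral vanishes. As $\Phi_2>0$, we get $\area K=0$.
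\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw after Lemma~\ref{bounds} that $P$ is Feigenbaum. By that lemma,
$2-\beta_0=1+g_0(0)=O(\tau)$, so $c_p=\beta_0-\beta_0^2\to-2$.

By Theorem~\ref{inside}, $K$ has empty interior, so $J(P)=K$. This set contains an interval,
whence $\HD(K)\ge1$. Let $\de=1+C/p$ be as in Theorem~\ref{outside}. For $0<r<1$,
Theorem~\ref{inside} gives
$$
\area\{z:\dist(z,K)<r\}\le r^{2-\de}\int_{\D_3\sm K}\dist(z,K)^{\de-2}\,dA .
$$
The integral is finite, so $\HD(K)\le\MD(K)\le\de$.
\end{proof}

{\it Remark.} The two intermediate theorems of \cite{AL1} say that the renormalization fixed
point $f_p$ has a Julia set of zero area for large $p$, and critical exponent tending to $1$.
They can be recovered afterwards from the general theory. Indeed, $f_p$ is hybrid equivalent to
$P_p$ and is the limit of its renormalizations \cite{S,Mc}, so its modulus tends to infinity
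with $p$ by Lemma~\ref{bounds}. Hence it is conjugate to $P_p$ by a quasiconformal map with
dilatation tending to $1$ \cite{DH}. It follows that $\area J(f_p)=0$ and $\HD(J(f_p))\to1$.
Finally, the critical exponent of a Feigenbaum map equals its hyperbolic dimension
\cite[Theorem~C]{AL2}, and so is at most $\HD(J(f_p))$.

\begin{thebibliography}{DGM2}

\bibitem[AL1]{AL1} A. Avila and M. Lyubich. Examples of Feigenbaum Julia sets with small
Hausdorff dimension. In: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006.
arXiv:math/0407066.

\bibitem[AL2]{AL2} A. Avila and M. Lyubich. Hausdorff dimension and conformal measures of
Feigenbaum Julia sets. J. Amer. Math. Soc. 21 (2008), 305--363.

\bibitem[AL3]{AL3} A. Avila and M. Lyubich. Lebesgue measure of Feigenbaum Julia sets.
Ann. of Math. (2) 195 (2022), 1--88.

\bibitem[B]{B} C.J. Bishop. Minkowski dimension and the Poincar\'e exponent.
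Michigan Math. J. 43 (1996), 231--246.

\bibitem[DGM1]{DGM1} N. Dobbs, J. Graczyk and N. Mihalache. Hausdorff dimension of Julia sets
in the logistic family. arXiv:2007.07661.

\bibitem[DGM2]{DGM2} N. Dobbs, J. Graczyk and N. Mihalache. Precise asymptotics at the tip of
the Mandelbrot set. arXiv:2607.29326.

\bibitem[DH]{DH} A. Douady and J.H. Hubbard. On the dynamics of polynomial-like mappings.
Ann. Sci. \'Ec. Norm. Sup. 18 (1985), 287--343.

\bibitem[Mc]{Mc} C. McMullen. Renormalization and 3-manifolds which fiber over the circle.
Princeton University Press, 1996.

\bibitem[MS]{MS} W. de Melo and S. van Strien. One-dimensional dynamics. Springer, 1993.

\bibitem[MT]{MT} J. Milnor and W. Thurston. On iterated maps of the interval.
Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem[P]{P} Ch. Pommerenke. Boundary behaviour of conformal maps. Springer, 1992.

\bibitem[S]{S} D. Sullivan. Bounds, quadratic differentials, and renormalization conjectures.
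AMS Centennial Publications, vol.~2, 1992.

\end{thebibliography}

\end{document}
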